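\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Hrel}{\mathcal H}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\br}{\mathbf r}
\newcommand{\bq}{\mathbf q}
\newcommand{\bg}{\mathbf g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
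\newcommand{\dtau}{\,\mathrm d\tau}
\newcommand{\wto}{\rightharpoonup}

\title{\textbf{A Galerkin Proof of Global Existence and Exponential Decay
for a Poisson--Nernst--Planck--Navier--Stokes System with
Interspecies Drag and Steric Effects}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hao, Kong and Liu recently constructed global finite-energy weak solutions
of a Poisson--Nernst--Planck--Navier--Stokes system with interspecies drag
and steric effects in dimensions $1\le d\le3$. We give a simpler proof of
their theorem, with the same hypotheses and conclusions. The only
approximation is a Galerkin system of ordinary differential equations for
the entropy variables and the velocity. It contains no regularizing term,
and it satisfies the mass and energy laws exactly. Its solutions are global
because these two laws, together with the analyticity of the Neumann
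eigenfunctions, keep the entropy variables bounded. We also prove the
entropy-dissipation inequality by direct estimates. This gives exponential
convergence to equilibrium at a rate that depends on the initial data only
through the ionic mass.
\end{abstract}
\noindent\textbf{Keywords.} Interspecies Drag; Steric Effects; Galerkin
Method; Entropy Variables; Global Weak Solutions; Entropy Dissipation.

\section{Introduction}

The Poisson--Nernst--Planck (PNP) equations describe ions that diffuse and
drift in their own electric field. Two corrections matter at high
concentration. The finite size of the ions adds a steric term to the free
energy, and friction between the species makes the mobility matrix
non-diagonal \cite{drag}. When the solvent moves, the equations are also
coupled to the Navier--Stokes (NS) system.

Weak solutions of steric PNP systems were constructed by Hsieh \cite{Hsieh}
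and by Hirvonen and J\"ungel \cite{HJ}, the latter using the entropy method
of \cite{Jungel}. Hao, Kong, Lam and Liu \cite{HKLL} included drag, for a
positive definite steric matrix, and introduced a weak formulation that
allows vacuum. For the classical PNP--NS system we refer to
\cite{BFS,CI,FS}.

Hao, Kong and Liu \cite{HKL} treated drag, steric effects and flow
together, and allowed the steric matrix to be singular. Theirs is the only
earlier proof of this result that we know. It discretizes time, adds a
higher-order regularization and projects the velocity. At each time step
the concentrations are recovered from a constrained minimization problem,
and the discrete equations are solved by Leray--Schauder degree. Their
decay theorem rests on a contradiction argument on sublevel sets of the
energy.

In this paper the whole construction is replaced by one system of ordinary
differential equations, solved by the Picard--Lindel\"of theorem. The
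contradiction argument is replaced by one integration by parts and one
interpolation inequality. No lemma of \cite{HKL} or \cite{HKLL} is assumed.

\subsection{The model and its energy structure}

Let $\Omega\subset\R^d$, $1\le d\le3$, be a smooth bounded domain with
outer normal $\bn$, and let $a,b,\delta,\nu>0$. The steric matrix
$F\in\R^{2\times2}$ is symmetric and positive semidefinite, and for some
$\alpha>0$
\begin{equation}\label{eq:F}
 \br\cdot F\br\ge\alpha|\br|^2\qquad\text{for all }\br\in[0,\infty)^2 .
\end{equation}
The unknowns are the concentrations $\bc=(c_n,c_p)^\top$, the velocity
$\bu$, the fluid pressure $p$ and the potential $\phi$. Put
$\bz=(z_n,z_p)^\top=(-1,1)^\top$, $(a_n,a_p)=(a,b)$ and
\begin{equation}\label{eq:weights}
 \rho=\bz\cdot\bc,\qquad \omega=\delta+ac_p+bc_n,\qquad
 \chi_i=\sqrt{\frac{\delta a_ic_i}{\omega}},\qquad
 \beta_i=c_i\sqrt{\frac{ab}{\omega}} .
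\end{equation}
The mobility is $M=\operatorname{diag}(\chi_n^2,\chi_p^2)
+\boldsymbol\beta\otimes\boldsymbol\beta$, and the electrochemical
potentials are $\mu_i=\log c_i+(F\bc)_i+z_i\phi$. The system derived in
\cite{HKL} is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
 &\partial_tc_i+\nabla\cdot(c_i\bu+\bJ_i)=0,\qquad
   \bJ_i=-\textstyle\sum_jM_{ij}\nabla\mu_j,\qquad i\in\{n,p\},\\
 &-\Delta\phi=\rho,\\
 &\partial_t\bu+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p=-\rho\nabla\phi,
   \qquad\nabla\cdot\bu=0,
\end{aligned}
\right.
\end{equation}
with
\begin{equation}\label{eq:bc}
 \bu=0,\quad\bJ_i\cdot\bn=0,\quad\partial_{\bn}\phi=0
 \quad\text{on }\partial\Omega,\qquad\int_\Omega\phi\dx=0 .
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)$ for
the $L^2(\Omega)$ pairing, and $Q_T=\Omega\times(0,T)$. Let $L^2_\sigma$
be the space of divergence-free $L^2$ fields with zero normal trace, and
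let $V=H^1_0(\Omega;\R^d)\cap L^2_\sigma$. Both spaces are trivial if
$d=1$. The initial data satisfy
\begin{equation}\label{eq:data}
 0\le c_{i,0}\in L^2(\Omega),\qquad\int_\Omega c_{i,0}\dx=m|\Omega|>0
 \quad(i=n,p),\qquad\bu_0\in L^2_\sigma .
\end{equation}
The equilibrium is $\bc_*=(m,m)^\top$, $\bu=0$, $\phi=0$.

Let $\phi=\G\rho$ be the mean-zero solution of the Neumann problem, where
$\G$ is extended to $L^2(\Omega)$ by $\G1=0$. The energy is
\[
 \E(\bc,\bu)=\int_\Omega h(\bc)\dx+\tfrac12\|\nabla\G\rho\|_2^2
 +\tfrac12\|\bu\|_2^2,\qquad
 h(\br)=\sum_ir_i(\log r_i-1)+\tfrac12\br\cdot F\br .
\]
Following \cite{HKLL,HKL}, the flux and the ionic dissipation are expressed
through fields that make sense at vacuum:
\begin{equation}\label{eq:fields}
\begin{gathered}
 \bA_i=2\nabla\chi_i+\chi_i\nabla\bigl(\log\omega+(F\bc)_i+z_i\phi\bigr),
 \qquad
 \bB=\sqrt{\frac{bc_n}{\delta}}\,\bA_n+\sqrt{\frac{ac_p}{\delta}}\,\bA_p,\\
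 \bJ_i=-\chi_i\bA_i-\beta_i\bB,\qquad
 \D=\|\bA_n\|_2^2+\|\bA_p\|_2^2+\|\bB\|_2^2 .
\end{gathered}
\end{equation}
If $\bc$ is smooth and positive, then
$2\nabla\chi_i+\chi_i\nabla\log\omega=\chi_i\nabla\log c_i$. In that case
\begin{equation}\label{eq:smooth}
 \bA_i=\chi_i\nabla\mu_i,\quad\bB=\sum_i\beta_i\nabla\mu_i,\quad
 \bJ_i=-\sum_jM_{ij}\nabla\mu_j,\quad\D=-\sum_i(\bJ_i,\nabla\mu_i).
\end{equation}

An approximation of \eqref{eq:system} should have positive concentrations
and admit $\mu_i$ as a test function. We obtain both properties by taking
the entropy variables $\bw=\nabla h(\bc)$ and the potential $\phi$ in the
same finite span of Neumann eigenfunctions. Galerkin methods in entropy
variables are well known. Egger \cite{Egger} studies their dissipative
structure. Mucha, Pokorn\'y and Zatorska \cite{MPZ} and Braukhoff, Perugia
and Stocker \cite{BPS} use them together with regularizing terms that
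control the entropy variables.

The difficulty is that the energy alone does not stop $\bw$ from escaping
to infinity in finite time. Our main observation, Lemma~\ref{lem:key}, is
that no regularization is needed for this. Mass and energy bound $w_i$ on
a set of definite measure, and in a finite-dimensional space of analytic
functions this bounds $w_i$ everywhere. The same property of analytic
functions appears as the pseudo-Haar condition in maximum entropy moment
problems \cite{BL}. Conserved masses are also used to control chemical
potentials in \cite{DDGG}.

Several other ideas are taken from earlier work, and are proved below in
the form we need. From \cite{HKL,HKLL} come the identities for
$\nabla\bc$ and for the ionic pressure, the use of that pressure to bound
$\bc$ in $L^4$, the identification of the limiting fluxes, the convexity
argument at $t=0$, and the reduction to the forced NS equations when $d=2$.
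The compactness argument is Hopf's \cite{Hopf}. The favorable sign of
$(\nabla\rho,\nabla\phi)$ is used for decay in \cite{HJ}.

\subsection{Main results}

The notion of solution is that of \cite{HKL}.

\begin{definition}\label{def:weak}
A pair $(\bc,\bu)$ is a \emph{finite-energy weak solution} on $(0,T)$ if
the following hold, with $\phi=\G\rho$ and the fields \eqref{eq:fields}.
\begin{enumerate}
\item[(i)] We have $c_i\ge0$, $\int_\Omega c_i(t)\dx=m|\Omega|$ for almost
every $t$, and
\begin{gather*}
 c_i\in L^\infty(0,T;L^2),\quad
 c_i,\chi_i\in L^{4/3}(0,T;W^{1,4/3}),\quad
 \bu\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V),\\
 \bA_i,\bB\in L^2(Q_T),\qquad \bJ_i,\,c_i\bu\in L^{4/3}(Q_T),\\
 \partial_tc_i\in L^{4/3}(0,T;(W^{1,4})'),\qquad
 \partial_t\bu\in L^{4/3}(0,T;V').
\end{gather*}
\item[(ii)] For all $\psi\in L^4(0,T;W^{1,4})$ and $\bv\in L^4(0,T;V)$,
\begin{align*}
 \int_0^T\langle\partial_tc_i,\psi\rangle\dt
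 &=\int_0^T(c_i\bu+\bJ_i,\nabla\psi)\dt,\\
 \int_0^T\langle\partial_t\bu,\bv\rangle\dt
 &=\int_0^T\bigl[(\bu\otimes\bu-\nu\nabla\bu,\nabla\bv)
   -(\rho\nabla\phi,\bv)\bigr]\dt .
\end{align*}
\item[(iii)] As $t\downarrow0$, $c_i(t)\to c_{i,0}$ in $(W^{1,4})'$ and
$\bu(t)\to\bu_0$ in $L^2_\sigma$.
\item[(iv)] The inequality
\begin{equation}\label{eq:energy}
 \E(\bc(t),\bu(t))+\int_s^t\bigl(\D+\nu\|\nabla\bu\|_2^2\bigr)\dtau
 \le\E(\bc(s),\bu(s))
\end{equation}
holds for $s=0$ and almost every $t\in(0,T)$.
\end{enumerate}
\end{definition}

By (i), $\bc$ and $\bu$ have representatives that are weakly continuous in
$L^2(\Omega)$, and we always use these. Our first result is the main
existence theorem of \cite{HKL}.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:F} and \eqref{eq:data}. There is a pair $(\bc,\bu)$ on
$[0,\infty)$ that is a finite-energy weak solution of
\eqref{eq:system}--\eqref{eq:bc} on every $(0,T)$ and has the following
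properties.
\begin{enumerate}
\item[(a)] For every $T>0$,
\begin{gather*}
 \bc\in L^4(Q_T),\qquad\phi\in L^\infty(0,T;H^2),\qquad
 \bJ_i,\,c_i\bu\in L^2(0,T;L^{4/3}),\\
 \partial_tc_i\in L^2(0,T;(W^{1,4})'),\qquad
 \rho\nabla\phi\in L^\infty(0,T;L^{4/3})\cap L^2(Q_T).
\end{gather*}
\item[(b)] Inequality \eqref{eq:energy} holds for $s=0$ and almost every
$s>0$, and for every $t\ge s$.
\item[(c)] As $t\downarrow0$, $\bc(t)\to\bc_0$ and $\bu(t)\to\bu_0$
strongly in $L^2(\Omega)$.
\item[(d)] If $d=2$, then $\partial_t\bu\in L^2(0,T;V')$, and for $0<s<T$
\[
 \bu\in C([s,T];V)\cap L^2(s,T;H^2),\qquad
 \partial_t\bu\in L^2(s,T;L^2_\sigma).
\]
One may take $s=0$ if $\bu_0\in V$.
\end{enumerate}
\end{theorem}

Our second result concerns the relative energy
$\Hrel(\bc,\bu)=\E(\bc,\bu)-\E(\bc_*,0)$.

\begin{theorem}\label{thm:decay}
There are $C,\kappa>0$, depending only on $\Omega,m,a,b,\delta,\nu,F,\alpha$,
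such that every global finite-energy weak solution with properties
\textup{(a)} and \textup{(b)} satisfies
\[
 \|\bc(t)-\bc_*\|_2+\|\bu(t)\|_2+\|\phi(t)\|_{H^2}
 \le C\,\Hrel(\bc_0,\bu_0)^{1/2}e^{-\kappa t/2},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:decay} applies in particular to the solutions constructed
in \cite{HKL}. The constants obtained there also depend on a bound for the
initial energy. The theorem of \cite{HKL} on strong solutions near
equilibrium is a separate result, and we do not treat it.
\end{remark}

Section~\ref{sec:prelim} contains estimates at a fixed time.
Theorem~\ref{thm:weak} is proved in Section~\ref{sec:existence} and
Theorem~\ref{thm:decay} in Section~\ref{sec:decay}.
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

For $d\le3$ the embeddings $W^{1,4/3}\subset L^2$ and $H^2\subset W^{1,4}$
are compact, and $W^{1,4}\subset C(\overline\Omega)$. Elliptic regularity
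gives $\|\G f\|_{H^2}\le C\|f\|_2$.

Let $e_0,e_1,\dots$ be an orthonormal basis of Neumann eigenfunctions of
$-\Delta$, with $e_0$ constant. They are smooth on $\overline\Omega$ and
real analytic in $\Omega$. Let $\Pi_N$ be the orthogonal projection onto
$E_N=\operatorname{span}\{e_0,\dots,e_N\}$, and put
$\G_N=\G\Pi_N=\Pi_N\G$. Then $\G_N$ is symmetric,
$(f,\G_Nf)=\|\nabla\G_Nf\|_2^2$, and
\begin{equation}\label{eq:G}
 \|\nabla\G_Nf\|_4\le C\|f\|_2,\qquad\qquad
 f_N\wto f\text{ in }L^2\ \Longrightarrow\ \G_Nf_N\to\G f\text{ in }W^{1,4}.
\end{equation}
The implication holds because $\Pi_Nf_N\wto f$ and $\G\colon L^2\to W^{1,4}$
is compact.

The union of the $E_N$ is dense in $W^{1,4}$, hence in
$C(\overline\Omega)$. Indeed, $\Pi_N\psi\to\psi$ in $H^2$ if $\psi$ is
smooth and $\partial_{\bn}\psi=0$. Any smooth $\psi$ is the $W^{1,4}$ limit
of such functions, namely
$\psi+\varepsilon\,\theta(\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon)f$.
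Here $f$ is a smooth extension of $\partial_{\bn}\psi$, and
$\theta\in C_c^\infty(\R)$ satisfies $\theta(0)=0$ and $\theta'(0)=1$.

Let $V_N$ be the span of the first $N$ Dirichlet eigenfunctions of the
Stokes operator, with $V_N=\{0\}$ if $d=1$. These fields are smooth on
$\overline\Omega$, and $\bigcup_NV_N$ is dense in $V$ and in $L^2_\sigma$
\cite[Chapter~I]{Temam}.

The function $h$ is continuous and strictly convex on $[0,\infty)^2$. By
\eqref{eq:F},
\begin{equation}\label{eq:h}
 \tfrac\alpha2|\br|^2-2\le h(\br)\le C(1+|\br|^2).
\end{equation}
Thus $\bc\mapsto\int_\Omega h(\bc)\dx$ is convex and continuous on the
nonnegative cone of $L^2(\Omega)^2$, and so it is weakly lower
semicontinuous. The same holds for $\E$. Define $\E_N$ like $\E$, with
$\G_N$ in place of $\G$. For $\bc_N\ge0$, \eqref{eq:G} gives
\begin{equation}\label{eq:lsc}
\begin{aligned}
 \E(\bc,\bu)&\le\liminf_N\E_N(\bc_N,\bu_N)
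 &&\text{if }(\bc_N,\bu_N)\wto(\bc,\bu)\text{ in }L^2,\\
 \E(\bc,\bu)&=\lim_N\E_N(\bc_N,\bu_N)
 &&\text{if }(\bc_N,\bu_N)\to(\bc,\bu)\text{ in }L^2.
\end{aligned}
\end{equation}

The next two lemmas apply both to the approximations and to weak solutions.
Call $(\bc,\phi)$ \emph{admissible} if
\[
 0\le c_i\in L^4\cap W^{1,4/3},\qquad\chi_i\in W^{1,4/3},\qquad\D<\infty,
\]
and $\phi$ is either $\G\rho$ or $\G_N\rho$ for some $N$. We regard
$\nabla\bc$ and $\bA=(\bA_n,\bA_p)$ as $2\times d$ matrices, and put
\[
 \sigma=1+c_n+c_p,\qquad P=c_n+c_p+\tfrac12\bc\cdot F\bc .
\]
The function $P$ is the ionic pressure. By \eqref{eq:weights} and
\eqref{eq:F},
\begin{equation}\label{eq:sizes}
 \delta\le\omega\le C\sigma,\qquad\chi_i\le C,\qquad
 \beta_i\le C\sqrt\sigma,\qquad C^{-1}\sigma^2\le1+P\le C\sigma^2 .
\end{equation}
In this section $C$ depends only on $\Omega,a,b,\delta,F,\alpha$.

\begin{lemma}\label{lem:identities}
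Let $(\bc,\phi)$ be admissible. Then, almost everywhere,
\begin{align}
 \nabla P+\rho\nabla\phi&=\sqrt{\frac{\omega}{ab}}\;\bB,\label{eq:P}\\
 \nabla\bc&=X-L\,\bz\otimes\nabla\phi,\label{eq:gradc}
\end{align}
where $|X|\le C\sigma|\bA|$ and $L$ is a symmetric matrix with
$0\le L\le\sigma I$.
\end{lemma}

\begin{proof}
Differentiating $\chi_i^2=\delta a_ic_i/\omega$ gives
$2\chi_i\nabla\chi_i+\chi_i^2\nabla\log\omega=\delta a_i\nabla c_i/\omega$.
Multiply the definition of $\bA_i$ by $\chi_i\omega/(\delta a_i)$ to get
\begin{equation}\label{eq:basic}
 \nabla c_i+c_i(F\nabla\bc)_i+z_ic_i\nabla\phi=\sqrt{c_i}\,Y_i,\qquad
 Y_i=\sqrt{\frac{\omega}{\delta a_i}}\,\bA_i .
\end{equation}
The sum over $i$ is \eqref{eq:P}. The product rule applies to $P$ because
$\bc\in L^4\cap W^{1,4/3}$.

With $R=\operatorname{diag}(\sqrt{c_n},\sqrt{c_p})$, equation
\eqref{eq:basic} reads $(I+R^2F)\nabla\bc=R(Y-R\,\bz\otimes\nabla\phi)$.
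Since $F\ge0$, the symmetric matrix $S=(I+RFR)^{-1}$ exists and $0<S\le I$.
Moreover $\det(I+R^2F)=\det(I+RFR)\ge1$ and $(I+R^2F)RS=R$. Hence
\eqref{eq:gradc} holds with $X=RSY$ and $L=RSR$. The bounds follow from
$R\le\sqrt\sigma\,I$ and $|Y|\le C\sqrt\sigma\,|\bA|$.
\end{proof}

\begin{lemma}\label{lem:estimates}
Every admissible pair satisfies
\begin{align}
 \|\sigma\|_4^2&\le C\bigl(\|\sigma\|_2^2+\|\sigma\|_2^{1/2}\D^{1/2}\bigr),
 \label{eq:L4}\\
 \|\nabla\bc\|_{4/3}&\le C\|\sigma\|_4\bigl(\D^{1/2}+\|\nabla\phi\|_2\bigr),
 \label{eq:W}\\
 \|\bJ_i\|_{4/3}&\le C\|\sigma\|_2^{1/2}\D^{1/2}.\label{eq:J}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:P}, H\"older's inequality and \eqref{eq:G},
\[
 \|\nabla P\|_{4/3}\le C\|\sqrt\sigma\|_4\|\bB\|_2+\|\rho\|_2\|\nabla\phi\|_4
 \le C\|\sigma\|_2^{1/2}\D^{1/2}+C\|\sigma\|_2^2 .
\]
The Sobolev--Poincar\'e inequality gives
$\|1+P\|_2\le C(\|1+P\|_1+\|\nabla P\|_{4/3})$. Since $1+P$ is comparable
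to $\sigma^2$, this proves \eqref{eq:L4}. The other two bounds follow by
H\"older's inequality from \eqref{eq:gradc} and from
$|\bJ_i|\le C\sqrt\sigma\,(|\bA_i|+|\bB|)$.
\end{proof}

\section{Global finite-energy weak solutions}\label{sec:existence}

We first invert the change to entropy variables, as in \cite{HJ,HKL}, and
then bound these variables on each Galerkin space.

\begin{lemma}\label{lem:inverse}
The map $\nabla h\colon(0,\infty)^2\to\R^2$ has a smooth inverse $\bg$, and
$D\bg$ is symmetric and positive definite.
\end{lemma}

\begin{proof}
For $\boldsymbol\xi\in\R^2$, the function $h(\br)-\boldsymbol\xi\cdot\br$
is strictly convex and coercive on $[0,\infty)^2$. Its minimizer is
interior, because $r\log r$ has slope $-\infty$ at $r=0$. So
$\nabla h(\br)=\boldsymbol\xi$ has exactly one solution. Since
$D^2h=\operatorname{diag}(r_n^{-1},r_p^{-1})+F$ is positive definite, the
inverse function theorem gives the rest.
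\end{proof}

\begin{lemma}\label{lem:key}
Fix $N$ and $K,m_0>0$. The set of $\bw\in E_N^2$ such that $\bc=\bg(\bw)$
satisfies
\[
 \|\bc\|_2\le K,\qquad\int_\Omega c_i\dx\ge m_0\quad(i=n,p)
\]
is bounded.
\end{lemma}

\begin{proof}
Fix $i$, and put $\theta=m_0/(2|\Omega|)$ and $\gamma=m_0^2/(8K^2)$. By the
Cauchy--Schwarz inequality,
\[
 m_0\le\int_\Omega c_i\dx\le\frac{m_0}2+K\,|\{c_i\ge\theta\}|^{1/2},
\]
so $|\{c_i\ge\theta\}|\ge2\gamma$. Chebyshev's inequality gives
$|\{|\bc|>K/\sqrt\gamma\}|\le\gamma$. Hence $c_i\ge\theta$ and
$|\bc|\le K/\sqrt\gamma$ hold together on a set of measure at least
$\gamma$. Since $w_i=\log c_i+(F\bc)_i$, there is $\Lambda$, independent of
$\bw$, such that
\begin{equation}\label{eq:goodset}
 |\{|w_i|\le\Lambda\}|\ge\gamma .
\end{equation}

Suppose that $\|w_i^k\|_\infty\to\infty$ along a sequence in the set. As
$E_N$ is finite-dimensional, a subsequence of $w_i^k/\|w_i^k\|_\infty$
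converges uniformly to some $f\in E_N\setminus\{0\}$. A nonzero real
analytic function on a connected open set vanishes only on a null set.
Therefore $|w_i^k|\to\infty$ almost everywhere, which contradicts
\eqref{eq:goodset}.
\end{proof}

\subsection{A coupled Galerkin scheme}

We look for $\bw(t)\in E_N^2$ and $\bu(t)\in V_N$ such that, with
\[
 \bc=\bg(\bw),\qquad\phi=\G_N\rho,\qquad\mu_i=w_i+z_i\phi\in E_N,
\]
and with $\bJ_i$ as in \eqref{eq:smooth},
\begin{align}
 (\partial_tc_i,\psi)&=(c_i\bu+\bJ_i,\nabla\psi),&&\psi\in E_N,
 \label{eq:gal1}\\
 (\partial_t\bu,\bv)&=(\bu\otimes\bu-\nu\nabla\bu,\nabla\bv)
 -(\rho\nabla\phi,\bv),&&\bv\in V_N.\label{eq:gal2}
\end{align}
The concentrations are smooth in $x$ and positive, so $(\bc,\phi)$ is
admissible at each time.

The datum $\bc_0$ is an $L^2$ limit of positive fields
$\bq\in C(\overline\Omega)^2$, and each $\nabla h(\bq)$ is a uniform limit
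of elements of $\bigcup_NE_N^2$. Since the spaces $E_N$ increase, we can
choose $\bw_N(0)\in E_N^2$ with $\bg(\bw_N(0))\to\bc_0$ in $L^2$. Let
$\bu_N(0)$ be the $L^2$ projection of $\bu_0$ onto $V_N$.

\begin{lemma}\label{lem:galerkin}
For every $N$, system \eqref{eq:gal1}--\eqref{eq:gal2} has a solution
$(\bw_N,\bu_N)$ on $[0,\infty)$ with these data. It conserves both masses,
and for $0\le s\le t$
\begin{equation}\label{eq:exact}
 \E_N(\bc_N(t),\bu_N(t))+\int_s^t\bigl(\D_N+\nu\|\nabla\bu_N\|_2^2\bigr)\dtau
 =\E_N(\bc_N(s),\bu_N(s)).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript on the unknowns. We have
$\partial_t\bc=D\bg(\bw)\partial_t\bw$, and the form
$(D\bg(\bw)\,\cdot\,,\cdot)$ is positive definite on $E_N^2$. Thus
\eqref{eq:gal1}--\eqref{eq:gal2} is an ordinary differential equation with
a smooth vector field on the whole space $E_N^2\times V_N$. Consider its
maximal solution.

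The choice $\psi=1$ shows that the masses are conserved. By the symmetry of
$\G_N$,
\[
 \frac{\mathrm d}{\mathrm dt}\E_N=\sum_i(\partial_tc_i,\mu_i)+(\partial_t\bu,\bu).
\]
Take $\psi=\mu_i$ and $\bv=\bu$, and use \eqref{eq:smooth} and
$(\bu\otimes\bu,\nabla\bu)=0$. This gives
\[
 \frac{\mathrm d}{\mathrm dt}\E_N+\D+\nu\|\nabla\bu\|_2^2
 =\Bigl(\bu,\sum_ic_i\nabla\mu_i-\rho\nabla\phi\Bigr)=(\bu,\nabla P)=0,
\]
which is \eqref{eq:exact}. By \eqref{eq:h}, $\|\bc\|_2$ and $\|\bu\|_2$
stay bounded. The masses are positive constants, so Lemma~\ref{lem:key}
bounds $\bw$. The solution remains in a compact set and is therefore
global.
\end{proof}

The bound on $\bw_N$ depends on $N$, and it is not used again.

\begin{lemma}\label{lem:compact}
There are weakly continuous maps $\bc,\bu\colon[0,\infty)\to L^2$ such that
a subsequence satisfies
\begin{align}
 (\bc_N(t),\bu_N(t))&\wto(\bc(t),\bu(t))
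 &&\text{in $L^2(\Omega)$ for every }t\ge0,\label{eq:weakconv}\\
 (\bc_N(t),\bu_N(t))&\to(\bc(t),\bu(t))
 &&\text{in $L^2(\Omega)$ for almost every }t,\label{eq:aeconv}\\
 (\bc_N,\bu_N,\nabla\phi_N)&\to(\bc,\bu,\nabla\phi)
 &&\text{in $L^2(Q_T)$ and a.e., for every }T,\label{eq:strongconv}
\end{align}
where $\phi=\G\rho$. Moreover $\bc\ge0$, both masses equal $m|\Omega|$ at
all times, and $(\bc(0),\bu(0))=(\bc_0,\bu_0)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Uniform bounds.}
The initial energies converge by \eqref{eq:lsc}. Hence \eqref{eq:exact},
\eqref{eq:h} and \eqref{eq:G} give
\begin{equation}\label{eq:bound1}
 \sup_{t\ge0}\bigl(\|\bc_N\|_2+\|\bu_N\|_2+\|\nabla\phi_N\|_4\bigr)
 +\int_0^\infty\bigl(\D_N+\|\nabla\bu_N\|_2^2\bigr)\dt\le C,
\end{equation}
with $C$ independent of $N$. Lemma~\ref{lem:estimates} then yields
\begin{equation}\label{eq:bound2}
 \int_0^T\Bigl(\|\bc_N\|_4^4+\|\nabla\bc_N\|_{4/3}^{4/3}
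 +\|\bJ_{i,N}\|_{4/3}^2\Bigr)\dt\le C\int_0^T(1+\D_N)\dt\le C_T .
\end{equation}

\emph{Step 2. Weak convergence at every time.}
Fix $k$, $\psi\in E_k$ and $\bv\in V_k$. For $N\ge k$, the right-hand sides
of \eqref{eq:gal1}--\eqref{eq:gal2} are bounded in $L^2(0,T)$. So the
functions $(c_{i,N}(\cdot),\psi)$ and $(\bu_N(\cdot),\bv)$ are bounded and
equicontinuous on $[0,T]$. The Arzel\`a--Ascoli theorem, a diagonal
argument and \eqref{eq:bound1} give \eqref{eq:weakconv} with weakly
continuous limits. The sign, masses and initial values pass to the limit.
By \eqref{eq:G} and dominated convergence, $\nabla\phi_N\to\nabla\phi$ in
$L^2(Q_T)$.

\emph{Step 3. Strong convergence.}
The unit ball of $W^{1,4/3}$ is precompact in $L^2$, so $\Pi_k\to I$
uniformly on it. Thus there are $\varepsilon_k\to0$ with
\[
 \|f\|_2\le\|\Pi_kf\|_2+\varepsilon_k\|f\|_{W^{1,4/3}} .
\]
Let $f$ be a component of $\bc_N-\bc_{N'}$ or of $\bu_N-\bu_{N'}$, and
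integrate over $(0,T)$. The first term on the right tends to zero as
$N,N'\to\infty$, by \eqref{eq:weakconv} and dominated convergence. The
second contributes at most $C_T\varepsilon_k$. So both sequences are Cauchy
in $L^1(0,T;L^2)$, and by \eqref{eq:bound1} also in $L^2(Q_T)$. A further
diagonal subsequence satisfies \eqref{eq:aeconv} and \eqref{eq:strongconv}.
\end{proof}

\subsection{Identification of the limiting equations}

\begin{lemma}\label{lem:limit}
For every $T$, the limit satisfies Definition~\ref{def:weak}\textup{(i)--(ii)}
and Theorem~\ref{thm:weak}\textup{(a)}. Along a subsequence,
$\bA_{i,N}\wto\bA_i$, $\bB_N\wto\bB$ and $\nabla\bu_N\wto\nabla\bu$ in
$L^2(Q_T)$.
\end{lemma}

\begin{proof}
\emph{Step 1. The fluxes.}
The limits $\bc$ and $\bu$ inherit the bounds
\eqref{eq:bound1}--\eqref{eq:bound2}, with $\nabla\bc_N\wto\nabla\bc$ in
$L^{4/3}(Q_T)$ and $\nabla\bu_N\wto\nabla\bu$ in $L^2(Q_T)$. We may assume
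that $\bA_{i,N}\wto\overline\bA_i$ and $\bB_N\wto\overline\bB$ in
$L^2(Q_T)$, and that $\bJ_{i,N}\wto\overline\bJ_i$ in $L^2(0,T;L^{4/3})$.
By \eqref{eq:fields},
\[
 2\nabla\chi_{i,N}=\bA_{i,N}-\frac{\chi_{i,N}}{\omega_N}\nabla\omega_N
 -\chi_{i,N}\bigl((F\nabla\bc_N)_i+z_i\nabla\phi_N\bigr).
\]
The coefficients $\chi_{i,N}$ and $\chi_{i,N}/\omega_N$ are uniformly
bounded and converge almost everywhere. So the right-hand side converges
weakly in $L^{4/3}(Q_T)$ to the same expression in the limits. This shows
that $\chi_i\in L^{4/3}(0,T;W^{1,4/3})$ and $\overline\bA_i=\bA_i$.

The functions $\sqrt{c_{i,N}}$, $\chi_{i,N}$ and $\beta_{i,N}$ are bounded
in $L^4(Q_T)$ and converge almost everywhere, so they converge in
$L^2(Q_T)$. We can therefore pass to the weak $L^1$ limit in the formulas
\eqref{eq:fields} for $\bB_N$ and $\bJ_{i,N}$. Hence $\overline\bB=\bB$ and
$\overline\bJ_i=\bJ_i$.

\emph{Step 2. The equations.}
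By \eqref{eq:strongconv}, the products $c_{i,N}\bu_N$, $\bu_N\otimes\bu_N$
and $\rho_N\nabla\phi_N$ converge in $L^1(Q_T)$. Fix $\psi\in E_k$ and
$\bv\in V_k$, integrate \eqref{eq:gal1}--\eqref{eq:gal2} over $(0,t)$, and
let $N\to\infty$:
\begin{equation}\label{eq:integrated}
\begin{aligned}
 (c_i(t)-c_{i,0},\psi)&=\int_0^t(c_i\bu+\bJ_i,\nabla\psi)\dtau,\\
 (\bu(t)-\bu_0,\bv)&=\int_0^t\bigl[(\bu\otimes\bu-\nu\nabla\bu,\nabla\bv)
 -(\rho\nabla\phi,\bv)\bigr]\dtau .
\end{aligned}
\end{equation}
We have $\phi\in L^\infty(0,T;H^2)$, so $\nabla\phi\in L^\infty(0,T;L^4)$.
We also have $\bc\in L^\infty(0,T;L^2)\cap L^4(Q_T)$ and
$\bu\in L^2(0,T;L^4)$. H\"older's inequality and Ladyzhenskaya's inequality
$\|\bu\|_4^2\le C\|\bu\|_2^{1/2}\|\nabla\bu\|_2^{3/2}$ now give
\[
 c_i\bu\in L^2(0,T;L^{4/3}),\quad
 \rho\nabla\phi\in L^\infty(0,T;L^{4/3})\cap L^2(Q_T),\quad
 \bu\otimes\bu\in L^{4/3}(0,T;L^2).
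\]
So the integrands in \eqref{eq:integrated} define elements of
$L^2(0,T;(W^{1,4})')$ and $L^{4/3}(0,T;V')$, respectively. By density,
\eqref{eq:integrated} holds for all $\psi\in W^{1,4}$ and $\bv\in V$. These
two elements are therefore $\partial_tc_i$ and $\partial_t\bu$, which
proves (ii) and the remaining regularity.
\end{proof}

\subsection{Energy inequality and initial traces}

\begin{lemma}\label{lem:traces}
The limit has properties \textup{(b)} and \textup{(c)} of
Theorem~\ref{thm:weak}.
\end{lemma}

\begin{proof}
Let $s=0$, or let $s$ be a time at which \eqref{eq:aeconv} holds. By
\eqref{eq:lsc}, the right-hand side of \eqref{eq:exact} converges to
$\E(\bc(s),\bu(s))$. For every $t\ge s$, the left-hand side is lower
semicontinuous by \eqref{eq:weakconv}, \eqref{eq:lsc} and
Lemma~\ref{lem:limit}. This proves (b).

Write $U=(\bc,\bu)$ and $U_0=(\bc_0,\bu_0)$. On the segment joining
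$\br,\bq\in(0,\infty)^2$ we have $D^2h\ge(1+|\br|+|\bq|)^{-1}I+F$. The
resulting midpoint inequality for $h$ extends to $[0,\infty)^2$ by
continuity. Since the electrostatic energy is convex, we obtain
\begin{multline*}
 \int_\Omega\frac{|\bc(t)-\bc_0|^2}{1+|\bc(t)|+|\bc_0|}\dx
 +\|F^{1/2}(\bc(t)-\bc_0)\|_2^2+\|\bu(t)-\bu_0\|_2^2\\
 \le4\Bigl[\E(U(t))+\E(U_0)-2\E\Bigl(\frac{U(t)+U_0}2\Bigr)\Bigr].
\end{multline*}
We know that $\E(U(t))\le\E(U_0)$, and that $U(t)\wto U_0$ as
$t\downarrow0$. By weak lower semicontinuity, the right-hand side tends to
zero. Hence $\bu(t)\to\bu_0$ and $F^{1/2}\bc(t)\to F^{1/2}\bc_0$ in $L^2$,
and $\bc(t)\to\bc_0$ in $L^1$ by the Cauchy--Schwarz inequality. Since
$\alpha|\bc(t)|^2\le|F^{1/2}\bc(t)|^2$, Vitali's theorem gives
$\bc(t)\to\bc_0$ in $L^2$.
\end{proof}

\subsection{Velocity regularity}

We use the following classical fact
\cite[Chapter~III, Theorems~3.1, 3.2 and 3.10]{Temam}. Let $d=2$ and
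$\mathbf f\in L^2(t_0,T;L^2)$. For each datum in $L^2_\sigma$ at time
$t_0$, the no-slip NS problem with force $\mathbf f$ has exactly one weak
solution in $L^\infty(t_0,T;L^2_\sigma)\cap L^2(t_0,T;V)$. If the datum is
in $V$, this solution lies in $L^2(t_0,T;H^2)\cap H^1(t_0,T;L^2_\sigma)$,
and hence in $C([t_0,T];V)$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Lemmas~\ref{lem:compact}--\ref{lem:traces} give a global finite-energy weak
solution with properties (a)--(c). Let $d=2$. Then
$\|\bu\|_4^2\le C\|\bu\|_2\|\nabla\bu\|_2$, so $\bu\otimes\bu\in L^2(Q_T)$,
and \eqref{eq:integrated} gives $\partial_t\bu\in L^2(0,T;V')$. Choose
$t_0\in(0,s)$ with $\bu(t_0)\in V$, or $t_0=0$ if $\bu_0\in V$. The fact
above, with $\mathbf f=-\rho\nabla\phi\in L^2(Q_T)$, proves (d).
\end{proof}

\section{Exponential decay of global weak solutions}\label{sec:decay}

In this section constants may also depend on $m$ and $\nu$, but not on the
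energy. For $\br\in[0,\infty)^2$, the quantity
$h(\br)-h(\bc_*)-\nabla h(\bc_*)\cdot(\br-\bc_*)$ is comparable to
$|\br-\bc_*|^2$. This holds near $\bc_*$ because $D^2h(\bc_*)>0$, for large
$|\br|$ by \eqref{eq:h}, and in between by continuity and strict convexity.
If both masses equal $m|\Omega|$, the linear term has integral zero. Since
$\|\G\rho\|_{H^2}\le C\|\bc-\bc_*\|_2$, we then have
\begin{equation}\label{eq:equiv}
 C^{-1}\Hrel(\bc,\bu)\le\|\bc-\bc_*\|_2^2+\|\bu\|_2^2\le C\Hrel(\bc,\bu).
\end{equation}

\subsection{A static entropy-dissipation inequality}

\begin{lemma}\label{lem:eed}
Let $(\bc,\phi)$ be admissible, with $\phi=\G\rho$ and
$\int_\Omega c_i\dx=m|\Omega|$ for $i=n,p$. Then
\[
 \|\bc-\bc_*\|_2^2\le C\D .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Large dissipation.}
Put $y=\|\sigma\|_4$. The masses fix $\|\sigma\|_1$, so
$\|\sigma\|_2\le\|\sigma\|_1^{1/3}y^{2/3}\le Cy^{2/3}$. Inserting this in
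\eqref{eq:L4} gives $y^{5/3}\le C(y+\D^{1/2})$, and therefore
\begin{equation}\label{eq:y}
 \|\sigma\|_4\le C(1+\D)^{3/10}.
\end{equation}
If $\D\ge1$, then $\|\bc-\bc_*\|_2^2\le C\|\sigma\|_4^2\le C\D$.

\emph{Step 2. Small dissipation.}
If $\D\le1$, then $\|\sigma\|_4\le C$ by \eqref{eq:y}. From
\eqref{eq:gradc},
\[
 \nabla\rho=X^\top\bz-(\bz\cdot L\bz)\nabla\phi,\qquad
 \bz\cdot L\bz\ge0,\qquad\|X\|_{4/3}\le C\|\sigma\|_4\|\bA\|_2\le C\D^{1/2}.
\]
Pair this identity with $\nabla\phi\in L^4$, and use $-\Delta\phi=\rho$ and
$\partial_{\bn}\phi=0$:
\[
 \|\rho\|_2^2=(\nabla\rho,\nabla\phi)\le C\|X\|_{4/3}\|\nabla\phi\|_4
 \le C\D^{1/2}\|\rho\|_2 .
\]
Thus $\|\nabla\phi\|_2\le C\|\rho\|_2\le C\D^{1/2}$. The
Sobolev--Poincar\'e inequality and \eqref{eq:W} now give
$\|\bc-\bc_*\|_2\le C\|\nabla\bc\|_{4/3}\le C\D^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Write $\Hrel(t)=\Hrel(\bc(t),\bu(t))$. The pair $(\bc(t),\phi(t))$ is
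admissible for almost every $t$. At those times, Lemma~\ref{lem:eed},
Poincar\'e's inequality and \eqref{eq:equiv} give
$\D+\nu\|\nabla\bu\|_2^2\ge\kappa\Hrel$, with $\kappa>0$ as in the
statement.

Let $\mathcal T$ be the set of starting times allowed in (b). It contains
$0$ and has full measure. For $s\in\mathcal T$ and $t\ge s$, we have
$\Hrel(\tau)\ge\Hrel(t)$ for almost every $\tau\in(s,t)$. So
\eqref{eq:energy} yields
\[
 \bigl(1+\kappa(t-s)\bigr)\Hrel(t)\le\Hrel(s).
\]
Iterate this along a partition $0=t_0<\dots<t_k=t$ with
$t_0,\dots,t_{k-1}\in\mathcal T$, and let the mesh tend to zero. We obtain
$\Hrel(t)\le e^{-\kappa t}\Hrel(0)$ for every $t\ge0$. The masses are
conserved at every time by weak continuity, so \eqref{eq:equiv} and
$\|\phi\|_{H^2}\le C\|\bc-\bc_*\|_2$ finish the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The weak solutions of \eqref{eq:system} can be obtained as limits of a
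single Galerkin system that satisfies the mass and energy laws exactly.
Lemma~\ref{lem:key} makes this system globally solvable. The two identities
of Lemma~\ref{lem:identities} then give both compactness and an
entropy-dissipation inequality valid at all energy levels.

Lemma~\ref{lem:key} does not involve the mobility, so it may shorten other
existence proofs for mass-conserving cross-diffusion systems. The
questions of weak--strong uniqueness, higher regularity and optimal decay
rates raised in \cite{HKL} are not addressed here.

\end{document}
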